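\documentclass{amsart}

\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\h}{\mathfrak h}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\z}{\mathfrak z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fu}{\mathfrak u}
\newcommand{\CC}{\mathbb C}
\newcommand{\bw}{\mathbf w}
\newcommand{\bs}{\mathbf s}
\newcommand{\bz}{\mathbf z}
\newcommand{\Ad}{\operatorname{Ad}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Slices, braids and Poisson W--algebras]{The Weyl group elements and the r--matrices which give rise to deformed Poisson W--algebras}
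\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a complex simple algebraic group. We find all pairs, consisting of a Weyl group element $s$ and a factorizable r--matrix, for which the slice $N_sZs^{-1}\subset G$ is a Poisson reduction of the Semenov-Tian-Shansky bracket. The condition on $s$ is a divisibility condition in the braid monoid, and the condition on the r--matrix is linear. The main step is the converse to the cross--section theorems of Steinberg, Sevostyanov, He--Lusztig and Malten. Its proof uses the positivity of the canonical basis.
\end{abstract}

\maketitle

\section*{Introduction}

In 1965 Steinberg constructed a cross--section for the regular conjugacy classes of a semisimple group, starting from a Coxeter element $s$ of minimal length \cite{St}. He observed that it is also a cross--section for the conjugation action of a maximal unipotent subgroup $U$ on the double coset $UsU$. An example of Spaltenstein shows that the latter property can fail for longer conjugates of $s$ (see \cite[0.4]{HL}). One may therefore ask for which Weyl group elements it holds.

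This question underlies the theory of deformed W--algebras. Let $G$ be a complex simple algebraic group and $P=LN$ the standard parabolic subgroup attached to a set $J$ of simple roots. Let $s$ be a Weyl group element which preserves $J$. These data determine subgroups $N_s\subset N$ and $Z\subset L$, and subvarieties
$$
\Sigma=N_sZs^{-1}\subset C=NZs^{-1}N
$$
(see Section \ref{slices}). For specially chosen representatives $s$ of the conjugacy classes of the Weyl group, Sevostyanov proved that the conjugation map $\alpha:N\times\Sigma\to C$ is an isomorphism \cite{S1}. The main theorem of \cite{S2} says that for these $s$, and for one particular r--matrix, $\Sigma\simeq C/N$ is a Poisson submanifold of $G_*/N$. Here $G_*$ is the group $G$ with the Semenov-Tian-Shansky bracket. The algebra $\CC[\Sigma]$ is then called a deformed Poisson W--algebra.

The cross--section property has since been proved for elliptic elements of minimal length by He and Lusztig \cite{HL}, for good position elements by Duan \cite{Du}, and for quasi--convex elements by Nie, Tan and Yu \cite{NTY}. Malten \cite{Ma}, extending the method of \cite{HL}, showed that it holds whenever
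\begin{equation}\tag{B}\label{B}
\bw_0\ \text{ divides }\ \bw_J\bs^d\ \text{ in the positive braid monoid for some } d\geq1.
\end{equation}
Boldface letters denote lifts to the braid monoid, and $w_0$, $w_J$ are the longest elements of the Weyl groups of $G$ and $L$. He also found the r--matrices which allow the reduction, assuming that \eqref{B} holds, that $s$ fixes each root of $L$, and that the r--matrix is in Belavin--Drinfeld form with its triple contained in $J$. Other reduction procedures which rely on the cross--section property are developed in \cite{BM,Ba}.

In this paper we obtain necessary and sufficient conditions, both on $s$ and on the r--matrix. Theorem \ref{cross} shows that {\em $\alpha$ is an isomorphism if and only if \eqref{B} holds}. Moreover, \eqref{B} already follows if $\alpha$ is \'etale, or if $\Sigma\to C/N$ is a bijection of sets. Theorem \ref{main} shows that, when $G$ has rank at least two, {\em $\Sigma$ is a Poisson submanifold of $G_*/N$ if and only if \eqref{B} holds and the r--matrix $r$ satisfies}
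\begin{equation}\tag{R}\label{R}
r(\n)\subset\n,\qquad r(\eta)\equiv\frac{1+s}{1-s}\,\eta \pmod{\n}\quad\text{for all }\eta\in\fc .
\end{equation}
Here $\n$ is the Lie algebra of $N$, and $\fc$ is the image of $1-s$ on the center of the Lie algebra of $L$. The r--matrix is an arbitrary factorizable one, with no assumption on its position relative to the maximal torus or the Borel subgroup.

The essential new point is the necessity of the two conditions. The sufficiency of \eqref{B} is Malten's theorem, and we include a short proof. The sufficiency of \eqref{R} is an extension of the calculation in \cite{S2}. In the introduction to \cite{Ma} it is asserted that \eqref{B} is not necessary, on the strength of an example of type $A_6$. In Section \ref{example} we check directly that $\alpha$ is not an isomorphism in that example. We also show that this slice is nevertheless transversal to all conjugacy classes. Thus transversality, which follows from \eqref{B}, does not imply it.

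We now outline the proof that \eqref{B} is necessary. To each $g\in PsP$ we attach a polynomial map $F_g:N\to N$ whose fixed points are the elements conjugating $g^{-1}$ into the slice. Condition \eqref{B} means that all sufficiently long compositions of such maps are constant. If $g$ is totally nonnegative, then $F_g$ has nonnegative coefficients in the dual canonical basis. After a dilation depending on a parameter, its fixed point is given by power series with nonnegative coefficients. When $\alpha$ is \'etale we show that these series converge everywhere and grow polynomially. So they terminate, and since no cancellation is possible, an iterate of $F_g$ is constant. The treatment of positive systems of equations by means of Pringsheim's theorem is borrowed from analytic combinatorics \cite{FS}. The argument is confined to characteristic zero, and we do not consider twisted conjugation.

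\section{Slices, braids and the canonical basis}\label{slices}

In this section we fix the notation and recall the facts on braids and canonical bases which will be needed.

Let $G$ be a connected complex simple algebraic group with opposite Borel subgroups $B=HU$, $\overline B=H\overline U$ and Weyl group $W$. Lie algebras are denoted by the corresponding gothic letters. We write $\langle\cdot,\cdot\rangle$ for the Killing form and $\g^g$ for the centralizer of $g\in G$ in $\g$. Let $\alpha_i$, $i\in I$, be the simple roots, $e_i,f_i$ the Chevalley generators, and $x_i(t)=\exp te_i$, $y_i(t)=\exp tf_i$. An element $w\in W$ and a fixed, arbitrary, representative of it in $G$ are denoted by the same letter. Put $U_w=U\cap w^{-1}\overline Uw$.

Fix $J\subset I$ and an element $s\in W$ which permutes the roots $\alpha_j$, $j\in J$. Let $P=LN\supset B$ and $\overline P=L\overline N$ be the opposite parabolic subgroups attached to $J$, and put $U_L=U\cap L$. Then $s$ normalizes $L$, and $L$ normalizes the group
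$$
N_s=N\cap s^{-1}\overline Ns=U_s.
$$
Let $A$ be the identity component of the center of $L$. We have an orthogonal decomposition
$$
\fl=\z\oplus\fc,\qquad \z=[\fl,\fl]\oplus\fa^s,\qquad \fc=(1-s)\fa .
$$
Let $Z\subset L$ be any closed subgroup with Lie algebra $\z$, and define
$$
\Sigma=N_sZs^{-1},\qquad C=NZs^{-1}N,\qquad \alpha:N\times\Sigma\to C,\quad \alpha(x,g)=xgx^{-1}.
$$
The slices of \cite{S1,S2} are of this form. Since $L=Z\exp\fc$, every element of $Ls^{-1}$ is $A$--conjugate to an element of $Zs^{-1}$. Hence
\begin{equation}\label{sweep}
\text{every element of $Ps^{-1}P$ is $A$--conjugate to an element of $C$.}
\end{equation}
We fix a cocharacter $\rho:\CC^*\to A$ which pairs positively with all roots of $\n$.

The positive braid monoid is generated by symbols $\bw$, $w\in W$, subject to the relations $\bw'\bw''=\bw$ for $w=w'w''$, $l(w)=l(w')+l(w'')$. Divisibility by $\bw_0$ on the left and on the right are equivalent. Every positive braid can be written as $\bw_1\cdots\bw_k$ in such a way that
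\begin{equation}\label{normal}
w_m\alpha_i>0\ \Longrightarrow\ w_{m+1}^{-1}\alpha_i>0\qquad(i\in I,\ 1\leq m<k).
\end{equation}
To achieve this, one moves simple reflections from $w_{m+1}$ to $w_m$ for as long as possible.

The braids $\bs$ and $\bw_J$ commute. Reversing words, we see that \eqref{B} holds for $s$ if and only if it holds for $s^{-1}$.

\begin{remark}
It is enough to test \eqref{B} for $d=\dim N$. Indeed, let $v_k$ be the longest element of $W$ whose lift divides $\bw_J\bs^k$ on the left. Then $\mathbf v_{k+1}$ is the longest such divisor of $\bs\mathbf v_k$ (see \cite{Mi}). So the length of $v_k$ increases strictly, starting from $l(w_J)$, until the sequence becomes stationary.
\end{remark}

\begin{proposition}\label{lusztig}{\bf (\cite{L1}, Theorems 14.4.11, 14.4.13 and 22.1.7)}
Let $\g$ be simply laced. The enveloping algebra of $\fu$ has a basis $\mathbf B$ of weight vectors, containing $1$, whose structure constants are nonnegative and which has the following property. If $V$ is an irreducible finite--dimensional $\g$--module with lowest weight vector $v$, then the nonzero vectors $\gamma v$, $\gamma\in\mathbf B$, form a basis of $V$. In this basis all $e_i$ and $f_i$ act by matrices with nonnegative entries.
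\end{proposition}

\section{The conjugation map as a fixed point problem}\label{fixed}

In this section we express both the cross--section property and condition \eqref{B} in terms of polynomial maps of $N$.

It is convenient to invert $\Sigma$ and to enlarge $Z$ to $L$. Put $S=sLN_s$ and
$$
\widehat\alpha:N\times S\to PsP,\qquad\widehat\alpha(x,\sigma)=x\sigma x^{-1}.
$$
By the Bruhat decomposition, multiplication $N\times S\to PsP$ is an isomorphism. It identifies $N\times sZN_s$ with $NsZN=C^{-1}$. The preimage of $C^{-1}$ under $\widehat\alpha$ is $N\times sZN_s$, and over $C^{-1}$ the map $\widehat\alpha$ agrees with $\alpha$ up to inversion.

For $g\in PsP$ define $F_g:N\to N$ by the condition $gx\in F_g(x)S$. Since $Ss^{-1}\subset\overline P$, this is equivalent to
\begin{equation}\label{F}
gxs^{-1}\overline P=F_g(x)\overline P .
\end{equation}
We identify $N$ with $U/U_L$ and with the open cell $N\overline P/\overline P$. Then $P$ acts on $N$, with $N$ acting by left translations and $L$ by conjugations, and
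\begin{equation}\label{equiv}
F_{pgp'}=p\circ F_g\circ p'\qquad(p,p'\in P).
\end{equation}
If $\sigma\in S$, then $F_\sigma(x)\overline P=\sigma x\sigma^{-1}\overline P$. So $F_\sigma(1)=1$ and $d_1F_\sigma={\rm pr}\circ\Ad\sigma|_\n$, where ${\rm pr}$ is the projection onto $\n$ along $\overline\p$. Put
$$
D(\sigma)=\det(1-d_1F_\sigma).
$$

\begin{lemma}\label{fix}
{\rm (i)} Let $g\in PsP$ and $x\in N$. Then $\sigma=x^{-1}gx$ lies in $S$ if and only if $F_g(x)=x$. In that case $\det(1-d_xF_g)=D(\sigma)$.

{\rm (ii)} The map $\widehat\alpha$ is \'etale at $(x,\sigma)$ if and only if $D(\sigma)\neq0$. If $\sigma^{-1}\in\Sigma$, the same is true for $\alpha$ at $(x,\sigma^{-1})$.

{\rm (iii)} The function $D$ is not identically zero. If it has no zeros, then $D=1$.
\end{lemma}

\begin{proof}
Part (i) follows from the definition of $F_g$ and from $F_g=x\circ F_\sigma\circ x^{-1}$.

In (ii) we may take $x=1$. The projection $PsP\simeq N\times S\to N$ is $g\mapsto F_g(1)$. The map $\widehat\alpha$ is the identity on $1\times S$, and the differential of $x\mapsto F_{x\sigma x^{-1}}(1)=xF_\sigma(x^{-1})$ at $1$ is $1-d_1F_\sigma$. This proves the first claim, and the same argument applies to $N\times sZN_s$.

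Finally, $D(\rho(\tau)\sigma)=\det(1-\Ad\rho(\tau)\circ d_1F_\sigma)$ is a polynomial in $\tau$ with constant term $1$. If it has no zeros in $\CC^*$, it equals $1$.
\end{proof}

The next lemma is a nonlinear version of Malten's description of \eqref{B} by an operation on sets of roots \cite{Ma}. The passage to the braid monoid is as in \cite[2.9]{HL}.

\begin{lemma}\label{braid}
Let $k\geq1$. The maps $F_{g_1}\circ\cdots\circ F_{g_k}$ are constant for all $g_1,\ldots,g_k\in BsB$ if and only if $\bw_0$ divides $\bw_J\bs^k$. In that case they are constant for all $g_1,\ldots,g_k\in PsP$.
\end{lemma}

\begin{proof}
For any $w\in W$ and $g\in BwB$ let $\Phi_g:U\to U$ be the map constructed above for $J=\emptyset$. Thus $gx\in\Phi_g(x)\,wHU_w$, or equivalently $gxw^{-1}\overline B=\Phi_g(x)\overline B$. The fibers of $\Phi_g$ are the cosets $xU_w$.

If $l(ww')=l(w)+l(w')$, then
$$
BwB\cdot Bw'B=Bww'B,\qquad wHU_w\cdot w'HU_{w'}=ww'HU_{ww'} .
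$$
Hence $\Phi_{gg'}=\Phi_g\circ\Phi_{g'}$ for $g\in BwB$, $g'\in Bw'B$. So for a positive braid $\beta=\bw_1\cdots\bw_m$ the set
$$
\mathcal F(\beta)=\{\Phi_{g_1}\circ\cdots\circ\Phi_{g_m}\mid g_j\in Bw_jB\}
$$
does not depend on the factorization.

We claim that $\mathcal F(\beta)$ consists of constant maps if and only if $\bw_0$ divides $\beta$. One direction is clear, since $U_{w_0}=U$. Suppose that $\bw_0$ does not divide $\beta$, and choose a factorization satisfying \eqref{normal}. Then $w_1\neq w_0$. Let $\mathcal E_j\subset\CC[U]$ be the span of the functions $\varphi\circ\Phi$, where $\varphi\in\CC[U]$ and $\Phi\in\mathcal F(\bw_1\cdots\bw_j)$. We show by induction that $\mathcal E_j\neq\CC$. For $j=1$ this holds because $U_{w_1}\neq U$.

Assume that $\mathcal E_j\neq\CC$ and $j<m$. By \eqref{equiv}, $\mathcal E_j$ is a $B$--submodule of $\CC[U]$. Lift a $B$--eigenvector in $\mathcal E_j/\CC$ to a function $\chi\in\mathcal E_j$ with $\chi(1)=0$. Then $\chi(ux)=\chi(u)+\chi(x)$ for $u,x\in U$. So $\chi$ is a nonzero homomorphism $U\to\CC$, and it is nontrivial on some simple root subgroup $x_i(\CC)$. All functions in $\mathcal E_j$ are right $U_{w_j}$--invariant, and therefore $w_j\alpha_i>0$. By \eqref{normal}, the group $w_{j+1}^{-1}x_i(\CC)w_{j+1}$ lies in $U$. The map $\Phi_{w_{j+1}}$ sends it onto $x_i(\CC)$. Thus $\chi\circ\Phi_{w_{j+1}}$ is a nonconstant element of $\mathcal E_{j+1}$, and the claim follows.

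By \eqref{F}, for $g\in BsB$ the map $\Phi_g$ induces $F_g$ on $U/U_L$. The fibers of the maps in $\mathcal F(\bw_J)$ are the cosets $xU_L$. So the first assertion of the lemma is the claim for $\beta=\bw_J\bs^k$.

For the last assertion, note that $PsP=L\cdot NsN$ and $NsN\cdot l=(sls^{-1})\cdot NsN$ for $l\in L$. By \eqref{equiv}, any composition with $g_j\in PsP$ is a composition with $g_j\in NsN$ followed by the action of an element of $L$.
\end{proof}

\section{Total positivity and the cross--section theorem}\label{positive}

In this section we prove that condition \eqref{B} is necessary for the cross--section property. The maps $F_g$ do not change when $G$ is replaced by its universal cover. So in Lemma \ref{pos} and Proposition \ref{key} we assume that $G$ is simply connected.

Choose reduced words $(i_1,\ldots,i_p)$ for $w_0$ and $(j_1,\ldots,j_q)$ for $s$. For a tuple $\bz=(u,h,t)$ of nonzero complex numbers put
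$$
g(\bz)=x_{i_1}(u_1)\cdots x_{i_p}(u_p)\prod_{i\in I}\alpha_i^\vee(h_i)\ y_{j_1}(t_1)\cdots y_{j_q}(t_q).
$$
The products $x_{i_1}(u_1)\cdots x_{i_p}(u_p)$ are dense in $U$, and the elements $g(\bz)$ form a dense subset of $BsB$ (cf. \cite[\S2]{L2}). The cocharacter $\rho$ defines a grading on $\CC[N]$. We write $|b|$ for the degree of a homogeneous function $b$, so that $b(\rho(\tau)\cdot x)=\tau^{|b|}b(x)$.

\begin{lemma}\label{pos}
There are a family $\mathcal B$ of homogeneous functions of positive degree, which together with $1$ span $\CC[N]$, and a constant $K$ with the following properties. For every $b\in\mathcal B$ there is a finite expansion
\begin{equation}\label{expand}
b\circ F_{g(\bz)}=c_b(\bz)+\sum_{b'\in\mathcal B}c_{bb'}(\bz)\,b' .
\end{equation}
Here $c_b$ and $c_{bb'}$ are Laurent polynomials with nonnegative coefficients, and they are polynomials of degree at most $K|b|$ in $u$. Moreover $c_b\neq0$, and $c_{bb'}=0$ unless $|b'|\leq K|b|$.
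\end{lemma}

\begin{proof}
Suppose first that $\g$ is simply laced. The algebra $\CC[U]$ is the graded dual of the enveloping algebra of $\fu$. Let $\{\gamma^*\}$ be its basis dual to $\mathbf B$. Let $V$ be an irreducible module with lowest weight vector $v$, and let $\xi_\gamma$ be the coordinates on $V$ in the basis of Proposition \ref{lusztig}. Then $\xi_\gamma(xv)=\gamma^*(x)$ for $x\in U$, whenever $\gamma v\neq0$.

By the Borel--Weil theorem, $\CC[N]=\CC[U/U_L]$ is spanned by these matrix coefficients, taken for those $V$ in which the line $\CC v$ is $\overline P$--stable. So $\CC[N]$ has a basis consisting of some of the $\gamma^*$. Let $\mathcal B$ be this basis with $1$ removed.

Let $b=\gamma^*\in\mathcal B$, and choose such a module $V$ with $\gamma v\neq0$. The extremal weight vector $s^{-1}v$ is proportional to a basis vector $v'$. By \eqref{F},
$$
b(F_g(x))=\frac{\xi_\gamma(gxv')}{\xi_1(gxv')}\qquad(g\in BsB,\ x\in U).
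$$
Write $g=u'sg'$ with $u'\in U$, $g'\in B$. The denominator depends only on the $v'$--component of $g'xv'$. Hence it is nonzero and independent of $x$ and $u'$. By Proposition \ref{lusztig}, the matrix entries of $g(\bz)$ on $V$ are Laurent polynomials with nonnegative coefficients. So $\xi_1(g(\bz)v')$, having no zeros, is a monomial in $h,t$ with a positive coefficient.

The coefficient of $\delta^*$, $\delta\in\mathbf B$, in the numerator is $\xi_\gamma(g(\bz)\delta v')$. By Proposition \ref{lusztig} again, it has nonnegative coefficients. This proves \eqref{expand}.

By \eqref{equiv} the map $\bz\mapsto F_{g(\bz)}(1)$ is dominant, and so $c_b(\bz)=b(F_{g(\bz)}(1))$ is not identically zero. The degree bounds hold because $F_{g(\bz)}^*$ is an algebra homomorphism depending polynomially on $u$, and $\CC[N]$ is generated by finitely many elements of positive degree.

If $\g$ is not simply laced we use folding (see \cite[\S1]{L2}). The group $G$ is the fixed point group of a diagram automorphism of a simply laced, simply connected group $\widetilde G$. Its simple roots correspond to orbits of pairwise orthogonal simple roots of $\widetilde G$. The elements $x_i(t)$, $y_i(t)$, $\alpha_i^\vee(t)$ and the simple reflections of $G$ are the products over these orbits of those of $\widetilde G$, and reduced words give reduced words. The element $s$ permutes the simple roots lying over $J$. We have $N\subset\widetilde N$, and by \eqref{F} the map $F_g$ is the restriction of the corresponding map of $\widetilde N$.

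Apply the simply laced case to $\widetilde G$, with the same cocharacter $\rho$, and restrict all the functions to $N$. The tuple for $\widetilde G$ is obtained from $\bz$ by repeating coordinates. Under this substitution a nonzero Laurent polynomial with nonnegative coefficients remains nonzero and keeps nonnegative coefficients. So all the required properties persist. The restricted family may be linearly dependent, which will not matter.
\end{proof}

\begin{proposition}\label{key}
If the function $D$ has no zeros on $S$, then condition \eqref{B} holds.
\end{proposition}

\begin{proof}
By Lemma \ref{fix} we have
\begin{equation}\label{one}
\det(1-d_xF_g)=1\quad\text{whenever }F_g(x)=x .
\end{equation}
Fix a tuple $\bz$ of positive numbers such that $u\mapsto x_{i_1}(u_1)\cdots x_{i_p}(u_p)$ is a submersion at its $u$--component. Put
$$
F_\tau=F_{\rho(\tau)g(\bz)}=\rho(\tau)\circ F_{g(\bz)}.
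$$
This map depends polynomially on $\tau$, and $F_0$ is the constant map with value $1$. Consider the vector $m$ and the row--finite matrix $M$, both indexed by $\mathcal B$, with entries
$$
m_b=\tau^{|b|}c_b(\bz),\qquad M_{bb'}=\tau^{|b|}c_{bb'}(\bz).
$$
Then $b\circ F_\tau=m_b+\sum_{b'}M_{bb'}b'$.

By the implicit function theorem, $F_\tau$ has a fixed point $n(\tau)$ which is holomorphic near $\tau=0$. Iterating the fixed point equation gives its Taylor expansion
\begin{equation}\label{series}
b(n(\tau))=\sum_{k\geq0}(M^km)_b .
\end{equation}
The $k$-th term is a polynomial with nonnegative coefficients, divisible by $\tau^{k+1}$. Choose a finite set $\mathcal B_0\subset\mathcal B$ which generates the algebra $\CC[N]$. Let $R\in(0,\infty]$ be the least radius of convergence of the series \eqref{series} with $b\in\mathcal B_0$. For $|\tau|<R$ all the series \eqref{series} converge and $n(\tau)$ is a fixed point of $F_\tau$.

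{\em Step 1: a bound for the derivative.} Let $0<\tau<R$ and $n=n(\tau)$. Then $b(n)>0$ for all $b\in\mathcal B$. For a tangent vector $v\in T_nN$, regarded as a derivation, put
$$
\|v\|=\sup_{b\in\mathcal B}\frac{|v(b)|}{|b|\,b(n)} .
$$
The vectors $v_j=u_j\frac{\partial}{\partial u_j}F_{\rho(\tau)g(\bz)}(n)$, where $n$ is held fixed, span $T_nN$. This follows from the choice of $\bz$ and from \eqref{equiv}. Lemma \ref{pos} gives
$$
0\leq v_j(b)\leq K|b|\,b(F_\tau(n))=K|b|\,b(n).
$$
So $\|\cdot\|$ is finite everywhere, and it is a norm on $T_nN$.

For $T=d_nF_\tau$ we have
$$
|(Tv)(b)|\leq\sum_{b'}M_{bb'}|v(b')|\leq K|b|\,\|v\|\sum_{b'}M_{bb'}\,b'(n)\leq K|b|\,b(n)\|v\| .
$$
Thus $\|T\|\leq K$. The operator $1-T$ therefore has norm and eigenvalues bounded by $1+K$, and its determinant is $1$ by \eqref{one}. By the Cayley--Hamilton theorem $\|(1-T)^{-1}\|\leq K'$, where $K'$ depends only on $K$ and $\dim N$.

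Differentiating $n(\tau)=F_\tau(n(\tau))$ gives $(1-T)(\tau n'(\tau))=\epsilon$, where $\epsilon(b)=|b|\,b(n)$. Since $\|\epsilon\|\leq1$, we obtain
\begin{equation}\label{growth}
\tau\frac{d}{d\tau}\log b(n(\tau))\leq K'|b|\qquad(0<\tau<R).
\end{equation}

{\em Step 2: the series are polynomials.} Suppose that $R<\infty$. By \eqref{growth} the increasing functions $b(n(\tau))$ are bounded on $(0,R)$. So $n(\tau)$ tends to a fixed point of $F_R$ as $\tau\to R$. By \eqref{one} and the implicit function theorem, $n(\tau)$ continues holomorphically to a neighbourhood of $R$. This contradicts Pringsheim's theorem \cite[Theorem IV.6]{FS}, which says that a power series with nonnegative coefficients and finite radius of convergence $R$ is singular at the point $R$.

Hence $R=\infty$, and \eqref{growth} gives $b(n(\tau))=O(\tau^{K'|b|})$ as $\tau\to+\infty$. Since its coefficients are nonnegative, the series \eqref{series} is a polynomial.

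{\em Step 3: an iterate is constant.} There are no cancellations in \eqref{series}. So there is a $k\geq1$ such that $(M^km)_b=0$ for all $b\in\mathcal B_0$. Put $\tau=1$. All entries of $m$ are positive, and therefore the rows of $M^k$ indexed by $\mathcal B_0$ vanish.

Now let $\bz_1,\ldots,\bz_k$ be independent tuples. The entries of the product of the matrices $(c_{bb'}(\bz_1)),\ldots,(c_{bb'}(\bz_k))$ are Laurent polynomials with nonnegative coefficients. Those in the rows indexed by $\mathcal B_0$ vanish at the positive point $(\bz,\ldots,\bz)$, and hence vanish identically. By \eqref{expand}, the map $F_{g(\bz_1)}\circ\cdots\circ F_{g(\bz_k)}$ is constant. By density, $F_{g_1}\circ\cdots\circ F_{g_k}$ is constant for all $g_j\in BsB$. Lemma \ref{braid} now gives \eqref{B}.
\end{proof}

\begin{theorem}\label{cross}
Let $G$ be a complex simple algebraic group and $s$ a Weyl group element which permutes the simple roots of $L$. Let $\Sigma=N_sZs^{-1}$ and $C=NZs^{-1}N$ be as in Section \ref{slices}. The following conditions are equivalent.
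\begin{enumerate}
\item The conjugation map $\alpha:N\times\Sigma\to C$ is an isomorphism of varieties.
\item Every $N$--orbit in $C$ meets $\Sigma$ in exactly one point.
\item The map $\alpha$ is \'etale.
\item The braid $\bw_0$ divides $\bw_J\bs^d$ for some $d\geq1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (4). By Lemma \ref{braid}, for each $g\in PsP$ the map $F_g^d$ is constant. Its value $\nu(g)=F_g^d(1)$ is the unique fixed point of $F_g$, and it depends regularly on $g$. By Lemma \ref{fix}, the map $g\mapsto(\nu(g),\nu(g)^{-1}g\nu(g))$ is inverse to $\widehat\alpha$. This gives (1).

Clearly (1) implies (2) and (3). By Proposition \ref{key}, it remains to show that each of (2) and (3) implies that $D$ has no zeros. For (3) this follows from Lemma \ref{fix}(ii), because $D$ is invariant under conjugation by $A$ and every element of $S$ is $A$--conjugate to an element of $\Sigma^{-1}$.

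Assume (2). By \eqref{sweep}, every $N$--orbit in $Y=PsP$ meets $S$ exactly once. Put $X=N\times S$ and $X_0=N\times\{D\neq0\}$. The set $X_0$ is nonempty, open and affine. If $D(\sigma)\neq0$, the stabilizer of $\sigma$ in $N$ is finite, and hence trivial. So $\widehat\alpha$ is injective and \'etale on $X_0$. It therefore maps $X_0$ isomorphically onto an affine open set $Y_0\subset Y$, and by (2) it maps $X\setminus X_0$ onto $Y\setminus Y_0$.

Suppose that $X_0\neq X$. The complement of the affine open set $Y_0$ in the smooth variety $Y$ has pure codimension one. So some component of $X\setminus X_0$ dominates a divisor of $Y$. The local rings of these two divisors are discrete valuation rings of the same field, and one dominates the other, so they coincide. Then $\widehat\alpha$ is \'etale at a point of $X\setminus X_0$, contrary to Lemma \ref{fix}(ii).
\end{proof}

\begin{corollary}\label{trans}
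The conditions of Theorem \ref{cross} hold for $s$ if and only if they hold for $s^{-1}$. When they hold, $\Sigma$ is transversal to all conjugacy classes of $G$.
\end{corollary}

\begin{proof}
The first claim follows from the symmetry of \eqref{B}. For the second we argue as in \cite{NTY}. Let $g\in\Sigma$, and let $E\subset\g$ be the sum of the tangent spaces at $g$ to $\Sigma$ and to the conjugacy class, in the right trivialization. By Theorem \ref{cross}, $E$ contains $T_gC\supset\n+\z$. The variety $\Sigma^{-1}$ is the slice attached to $s^{-1}$, the opposite parabolic subgroup $\overline P$ and the group $sZs^{-1}$. So $E$ also contains $\overline\n$. Finally, $(1-\Ad g)\fa\equiv\fc\pmod\n$, and hence $E=\g$.
\end{proof}

\section{Poisson reduction for an arbitrary r--matrix}\label{poisson}

In this section we determine when the bracket of $G_*$ reduces to $\Sigma$.

By an r--matrix we mean a skew--symmetric operator $r$ on $\g$ such that
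$$
[rX,rY]-r([rX,Y]+[X,rY])=-[X,Y]\qquad(X,Y\in\g).
$$
For a local holomorphic function $\varphi$ on $G$ define $\nabla\varphi$, $\nabla'\varphi$ and $X_\varphi$ by
$$
\langle\nabla\varphi(g),Y\rangle=\frac{d}{dt}\Big|_{t=0}\varphi(e^{tY}g),\quad\nabla'\varphi(g)=\Ad g^{-1}\,\nabla\varphi(g),\quad X_\varphi=\nabla\varphi-\nabla'\varphi .
$$
The Poisson manifold $G_*$ is $G$ with the Semenov-Tian-Shansky bracket \cite{STS}. Collecting terms in the formula used in \cite{S2}, this bracket is
\begin{equation}\label{sts}
\{\varphi,\psi\}=\langle rX_\varphi-\nabla\varphi-\nabla'\varphi,\ X_\psi\rangle .
\end{equation}

Call $\varphi$ {\em invariant on $C$} if its restriction to $C$ is annihilated by the vector fields of the conjugation action of $N$. Since $\n^\perp=\p$, this means that $X_\varphi(g)\in\p$ for $g\in C$. As in \cite{S2}, reduction is understood in the sense of Marsden and Ratiu \cite{MR}. Namely, we say that $\Sigma$ is a {\em Poisson submanifold of $G_*/N$} if the following two conditions hold.
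\begin{enumerate}
\item[(P1)] The natural map $\Sigma\to C/N$ is bijective.
\item[(P2)] If $\varphi$ and $\psi$ are invariant on $C$, then so is $\{\varphi,\psi\}$. If in addition $\varphi$ vanishes on $C$, then so does $\{\varphi,\psi\}$.
\end{enumerate}
By Theorem \ref{cross}, (P1) gives $C\simeq N\times\Sigma$. A regular function on $\Sigma$ then extends to an $N$--invariant function on $C$, and Zariski locally to $G$. By (P2), the brackets of such extensions define a Poisson bracket on $\CC[\Sigma]$.

We first compute the bracket in the second part of (P2). Let $g=nzs^{-1}n'\in C$. In the right trivialization,
$$
T_gC=\Ad n\,(\n+\z+s^{-1}\n),\qquad(T_gC)^\perp=\Ad n\,\big(\fc+(\n\cap s^{-1}\n)\big).
$$
If $Y\in(T_gC)^\perp$ and $Y\equiv\eta_0\pmod\n$ with $\eta_0\in\fc$, then $\Ad g^{-1}Y\equiv s\eta_0\pmod\n$. Put
$$
\fk_g=(1-\Ad g^{-1})(T_gC)^\perp,\qquad\fe_g=\p\cap(1-\Ad g^{-1})\g=(\n+\g^g)^\perp .
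$$
The space $\fk_g$ lies in $\fc+\n$ and projects onto $\fc$. It contains $\fc$ when $g\in Zs^{-1}$.

Define a bilinear form on $(\fc+\n)\times\p$ by
$$
\omega_r(\eta+\nu,Y)=\Big\langle r(\eta+\nu)-\frac{1+s}{1-s}\,\eta,\ Y\Big\rangle\qquad(\eta\in\fc,\ \nu\in\n,\ Y\in\p).
$$
It is skew--symmetric on $\fc+\n$, and it vanishes if and only if \eqref{R} holds. If $\varphi$ vanishes on $C$ and $\psi$ is invariant on $C$, then $X_\varphi(g)\in\fk_g$ and $X_\psi(g)\in\fe_g$, and \eqref{sts} becomes
\begin{equation}\label{obstr}
\{\varphi,\psi\}(g)=\omega_r(X_\varphi(g),X_\psi(g))\qquad(g\in C).
\end{equation}

\begin{lemma}\label{span}
Assume that $\g$ has rank at least two and that \eqref{B} holds. Let $\omega$ be a bilinear form on $(\fc+\n)\times\p$ which is skew--symmetric on $\fc+\n$. If $\omega(\fk_g,\fe_g)=0$ for all $g\in C$, then $\omega=0$.
\end{lemma}

\begin{proof}
We may assume that $J\neq I$. By Lemma \ref{braid} the operator $d_1F_s$ is nilpotent, so $\n$ contains no nonzero $s$--stable subspace. This has two consequences.

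First, no root of $\n$ vanishes on $\fc$. Otherwise its restriction to $\fa$ would be $s$--invariant, and the corresponding weight space of $\fa$ would be $s$--stable. Second, every simple reflection occurs in a reduced word for $s$. Otherwise, if the $i$-th reflection were missing, the roots of $\n$ which involve $\alpha_i$ would be permuted by $s$.

{\em Step 1: a generic centralizer.} Let $\q_j\supset\mathfrak b$ be the maximal parabolic subalgebra attached to $I\setminus\{j\}$. We claim that there is a $g_1\in C$ with $\g^{g_1}\cap\q_j=0$ for all $j\in I$. This condition is open and invariant under conjugation by $A$. By \eqref{sweep} it suffices to verify it at one point of the closure of $Bs^{-1}B$.

By the second consequence above, this closure contains $g_0=\prod_{i\in I}y_i(1)$, for a suitable order of the factors. Suppose that $0\neq x\in\g^{g_0}\cap\q_j$. The component $x_0$ of $x$ of greatest height commutes with the principal nilpotent element $f=\sum_if_i$. Hence $x_0\in\overline\fu\cap\q_j$. Let $I'\subset I\setminus\{j\}$ be the union of the supports of the roots occurring in $x_0$, and choose $i\notin I'$ adjacent to $I'$. The part of $[f,x_0]$ whose roots involve $\alpha_i$ is $[f_i,x_0]$, and it is nonzero. This contradiction proves the claim.

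{\em Step 2: invariant forms.} The forms satisfying the hypothesis of the lemma make up a finite--dimensional $N$--module. If it is nonzero, it contains a nonzero invariant. So we may assume that $\omega\neq0$ and
\begin{equation}\label{inv}
\omega([e,X],Y)+\omega(X,[e,Y])=0\qquad(e\in\n,\ X\in\fc+\n,\ Y\in\p).
\end{equation}
For root vectors $e_\beta,e_\gamma\in\n$ and $h\in\h$ this gives
$$
\omega([e_\beta,e_\gamma],h)=-\beta(h)\,\omega(e_\beta,e_\gamma).
$$
Interchanging $\beta$ and $\gamma$, we get $(\beta-\gamma)(h)\,\omega(e_\beta,e_\gamma)=0$. Hence $\omega(\n,\n)=0$ and $\omega([\n,\n],\h)=0$. Next take $e=e_\beta$, $X=\eta\in\fc$ and $Y=h$ with $\beta(h)=1$ in \eqref{inv}. This gives $\omega(\eta,e_\beta)=-\beta(\eta)\,\omega(e_\beta,h)$.

For $i\notin J$ let $\g_{\pm i}$ be the weight space of $\fa$ in $\g$ with weight $\pm\alpha_i|_\fa$. These are irreducible $L$--modules, and $\n=[\n,\n]\oplus\bigoplus_{i\notin J}\g_i$. Define an $N$--equivariant map $\theta:\fc+\n\to\g/\n$ by $\langle\theta X,Y\rangle=\omega(X,Y)$. The formulas just obtained show that there are vectors $\phi_i\in\g_{-i}$ such that
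\begin{equation}\label{theta}
\theta(\eta+\nu)\equiv\sum_{i\notin J}\alpha_i(\eta)\,\phi_i\pmod\p\qquad(\eta\in\fc,\ \nu\in\n).
\end{equation}
The hypothesis of the lemma says that $\theta(\fk_g)\subset(\g^g+\n)/\n$ for all $g\in C$.

{\em Step 3: conclusion.} Given $\eta\in\fc$, choose $\nu\in\n$ with $\eta+\nu\in\fk_{g_1}$. Suppose that $\alpha_j(\eta)\phi_j=0$ for one $j\notin J$. By \eqref{theta}, $\theta(\eta+\nu)$ is represented by an element of $\g^{g_1}\cap\q_j$, and so $\theta(\eta+\nu)=0$.

If some $\phi_j$ were zero, this would apply to every $\eta$. For generic $\eta$ we have $[\n,\eta+\nu]=\n$, because no root of $\n$ vanishes on $\fc$. By equivariance we would get $\theta=0$. So all the $\phi_i$ are nonzero. Now $\alpha_j(\eta)=0$ for one $j\notin J$ forces $\alpha_i(\eta)=0$ for all $i\notin J$, that is, $\eta=0$. Therefore $\dim\fc=1$. It follows that $s=-1$ on $\fc$ and $s^2=1$ on $\fa$.

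Let $g\in Zs^{-1}$ and $0\neq\eta\in\fc\subset\fk_g$. Then $\g^g$ contains an element congruent to $\sum\alpha_i(\eta)\phi_i$ modulo $\p$. Since $g^2$ centralizes $\fa$, it fixes each $\phi_i$. Conjugating by $A$, we see that this holds for all $g\in Ls^{-1}$. The set $Ls^{-1}$ is stable under conjugation by $L$, and $\g_{-i}$ is irreducible. Hence $g^2$ acts trivially on $\g_{-i}$ for all $g\in Ls^{-1}$.

Taking $g\in Hs^{-1}$, we find that $s\beta=-\beta$ for every root $\beta$ of every $\g_i$. If some $j\in J$ were adjacent to some $i\notin J$, the roots $\alpha_i$ and $\alpha_i+\alpha_j$ would give $s\alpha_j=-\alpha_j$, which is impossible. So $J=\emptyset$, $s=-1$, and $\h=\fc$ is one--dimensional. This contradicts the assumption on the rank.
\end{proof}

\begin{theorem}\label{main}
Let $G$ be a complex simple algebraic group of rank at least two, $s$ a Weyl group element which permutes the simple roots of $L$, and $r$ any r--matrix on $\g$. Then $\Sigma=N_sZs^{-1}$ is a Poisson submanifold of $G_*/N$ if and only if both of the following conditions hold.
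\begin{enumerate}
\item[{\rm (B)}] The braid $\bw_0$ divides $\bw_J\bs^d$ for some $d\geq1$.
\item[{\rm (R)}] One has $r(\n)\subset\n$, and $r(\eta)\equiv\frac{1+s}{1-s}\eta\pmod\n$ for all $\eta\in\fc$.
\end{enumerate}
When they hold, the $N$--invariant functions on $G_*$ form a Poisson subalgebra, and $\Sigma$ is transversal to all conjugacy classes of $G$. The conditions are also sufficient in rank one.
\end{theorem}

\begin{proof}
By Theorem \ref{cross}, (P1) is equivalent to \eqref{B}. We assume from now on that it holds, so that $C\simeq N\times\Sigma$. Transversality is then Corollary \ref{trans}.

Suppose that (P2) holds, and let $g\in C$. Every element of $\fk_g$ equals $X_\varphi(g)$ for a function $\varphi$ vanishing on $C$. Since $C\simeq N\times\Sigma$, every covector at $g$ which annihilates the tangent space to the $N$--orbit is the differential of a function invariant on $C$. So every element of $\fe_g$ equals $X_\psi(g)$ for such a function $\psi$. By \eqref{obstr}, $\omega_r(\fk_g,\fe_g)=0$. Lemma \ref{span} gives $\omega_r=0$, which is \eqref{R}.

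Conversely, assume \eqref{R}. The second part of (P2) follows from \eqref{obstr}. Since $r$ is skew--symmetric and preserves $\n$, the form $\langle rX,Y\rangle$ on $\p$ factors through $\p/\n$. In particular it is $N$--invariant. For $n\in N$ put $\varphi^n(g)=\varphi(ngn^{-1})$. Then \eqref{sts} shows that
$$
\{\varphi,\psi\}(ngn^{-1})=\{\varphi^n,\psi^n\}(g)
$$
whenever $X_\varphi$ and $X_\psi$ take values in $\p$ at $ngn^{-1}$. This proves that the $N$--invariant functions on $G_*$ are closed under the bracket.

If $\varphi$ and $\psi$ are only invariant on $C$, let $g\in C$ and take $n$ close to $1$. Then $\varphi^n-\varphi$ and $\psi^n-\psi$ vanish on $C$ near $g$. By the second part of (P2), the right hand side above equals $\{\varphi,\psi\}(g)$. So $\{\varphi,\psi\}$ is invariant on $C$, and the proof is complete.
\end{proof}

\begin{remark}
Condition \eqref{R} can always be met. Take $r=1$ on $\fu$, $r=-1$ on $\overline\fu$, $r=\frac{1+s}{1-s}$ on $\fc$ and $r=0$ on $\h\cap\z$. This is an r--matrix by \cite{BD}. With this choice, Theorem \ref{main} contains the main theorem of \cite{S2}. Hence $s$ gives rise to a deformed Poisson W--algebra if and only if it satisfies \eqref{B}.

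By \eqref{sts} and \eqref{R}, the bracket on $\Sigma$ depends on $r$ only through the form $\langle r\cdot,\cdot\rangle$ on $\z$. In particular, if $s$ has no nonzero fixed vector in $\h$, it does not depend on the r--matrix at all.
\end{remark}

\begin{remark}
The Belavin--Drinfeld triple of an r--matrix satisfying \eqref{R} need not be contained in $J$. Let $\g=\mathfrak{sl}_n$, $J=\emptyset$ and $s=s_1\cdots s_{n-1}$. Define $\vartheta:\fu\to\fu$ by $\vartheta E_{ij}=E_{i+1,j+1}$, where $E_{i+1,n+1}=0$. The skew--symmetric operator which preserves $\overline\fu$, equals $\frac{1+\vartheta}{1-\vartheta}$ on $\fu$ and equals $\frac{1+s}{1-s}$ on $\h$ is the Cremmer--Gervais r--matrix. It satisfies \eqref{R}, and so its bracket reduces to Steinberg's cross--section.
\end{remark}

\section{A transversal slice in $SL_7$ which is not a cross--section}\label{example}

In this section we examine the example proposed in \cite{Ma}. Let $G=SL_7$, $J=\emptyset$, $Z=1$ and
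$$
s=s_2s_3s_4s_5s_6s_1s_2s_3s_4s_5s_3s_2 .
$$
Let $v_1,\ldots,v_7$ be the standard basis of $\CC^7$. We represent $s$ by the permutation matrix which sends these vectors to $v_3,v_6,v_4,v_5,v_7,v_1,v_2$ respectively. It is a $7$--cycle, so all representatives are $H$--conjugate up to a central factor. The Lie algebra $\n_s$ is spanned by $E_{23}$, $E_{24}$ and $E_{i6}$, $E_{i7}$ with $i\leq5$. Let $\sigma=su\in\Sigma^{-1}$ with $u\in N_s$, and put $a=u_{23}$, $b=u_{24}$.

The operator $d_1F_\sigma={\rm pr}\circ\Ad\sigma$ annihilates $\n_s$, and
\begin{gather*}
E_{12}\mapsto E_{36}-aE_{34}-bE_{35},\qquad E_{34}\mapsto E_{45},\qquad E_{67}\mapsto E_{12},\\
E_{35}\mapsto E_{47}+aE_{67},\qquad E_{45}\mapsto E_{57}+bE_{67}.
\end{gather*}
If $2ab=-1$, it fixes the vector
$$
E_{12}+E_{67}+E_{36}-a(E_{34}+E_{45}+E_{57})-b(E_{35}+E_{47}).
$$
Then $D(\sigma)=0$, and by Lemma \ref{fix} the conjugation map is not \'etale. So it is not an isomorphism. This agrees with Theorem \ref{cross}, since $s$ does not satisfy \eqref{B}, as was noted in \cite{Ma}.

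\begin{proposition}
For this element $s$ the slice $\Sigma$ is transversal to all conjugacy classes of $SL_7$. It is not a Poisson submanifold of $G_*/N$ for any r--matrix.
\end{proposition}

\begin{proof}
The second claim follows from the calculation above and Theorem \ref{cross}. For the first, we must show that a matrix $x$ which commutes with $\sigma$ and is orthogonal to $\n_s$ for the trace form is scalar. Orthogonality means that $x$ preserves $V=\langle v_1,\ldots,v_5\rangle$ and that $xv_2=\lambda v_1+\mu v_2+\nu v_5$ for some $\lambda,\mu,\nu\in\CC$.

The operator $\sigma$ sends the basis $v_1,\ v_3-av_2,\ v_4-bv_2$ of $V\cap\sigma^{-1}V$ to the basis $v_3,v_4,v_5$ of $V\cap\sigma V$. So $x$ has the same matrix in these two bases. Comparing coefficients, and subtracting a scalar from $x$, we find that this matrix is
$$
\begin{pmatrix}0&-a\lambda&-b\lambda\\ b\nu&0&-a\lambda\\ a\nu&b\nu&0\end{pmatrix},
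\qquad\text{and that}\qquad a\mu=b^2\nu,\quad b\mu=-a^2\lambda .
$$
Next, $\sigma^2$ induces an isomorphism
$$
V/(V\cap\sigma^{-1}V)\to\CC^7/\sigma V=V/(V\cap\sigma V).
$$
It commutes with $x$ and sends $v_2,v_5$ to $v_1,v_2$. Therefore
$$
\begin{pmatrix}\mu&-2ab\lambda\\ \nu&0\end{pmatrix}=\begin{pmatrix}0&\lambda\\ -2ab\nu&\mu\end{pmatrix}.
$$
Thus $\mu=0$, and so $a^2\lambda=b^2\nu=0$. It follows that $\lambda=4a^2b^2\lambda=0$, and likewise $\nu=0$. Hence $x$ vanishes on $V$, and therefore on $V+\sigma V=\CC^7$.
\end{proof}

\end{document}
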